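\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\imath}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mom}{\mathsf{m}}

\begin{document}

\title{Quantum geodesics of least action and their classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

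\begin{abstract}
We define geodesics on a matrix geometry by minimising the kinetic energy of the amplitude flows of Beggs and Majid. This needs no connection and no auxiliary reality condition. For the quantisation at level $N$ of any projective manifold, with any Riemannian metric, we show that every two states are joined by such a geodesic and that its length is the Wasserstein distance between their Husimi measures up to an error $O(N^{-1/2})$. The error is uniform in the states and its order is optimal. We deduce that the quantum flows and their velocity fields converge to classical geodesic flows, and that the von Neumann entropy characterises lower bounds on the Ricci tensor. We also obtain the classical limits of the Carlen--Maas and Connes distances. Examples include the fuzzy spheres of all large spins.
\end{abstract}

\maketitle

\section{Introduction}

Noncommutative geometry replaces a space by an algebra, and in the most concrete case a finite set of coordinate functions is replaced by matrices. The fuzzy sphere \cite{Mad} is the standard example, and Berezin--Toeplitz quantisation \cite{BMS} supplies such matrices for every projective manifold. There are well developed notions of differential form, metric and connection on these algebras \cite{BegMa}, and of the distance between two states \cite{Con}. Geodesics are harder, as there are no points for them to pass through. A satisfactory notion has to meet two tests. There should be enough geodesics to go from anywhere to anywhere, and as the matrices become large they should turn into the usual geodesics, bent by the usual curvature.

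The approach of Beggs and Majid \cite{Beg:geo,BegMa:cur} treats a whole fluid of particles at once. A velocity field $X$ is required to be autoparallel for a bimodule connection, and a wave function $\psi$ is carried along by $X$ according to an amplitude flow equation. In \cite{BegMa:cur} the focusing of such flows is proposed as a route to the Ricci tensor. The difficulty is that the velocity equation does not keep $X$ real. One has to impose an auxiliary condition, which overdetermines the system, or else add a compensating force \cite{BegMa:gra}. On the fuzzy sphere, the solutions found in \cite{BegMa:cur} have constant components or live on $2\times2$ matrices, and higher spins are left as an open problem. We will see in Section~\ref{secfuz} that the auxiliary condition excludes even the gradient of the height function.

In this paper we keep the amplitude flow and replace the autoparallel equation by a principle of least action. The distance $W(\rho,\sigma)$ between two states is defined by the least kinetic energy needed to carry one to the other, and a geodesic is a path that attains it. We show that this notion meets both tests. Let $M$ be a projective manifold with an arbitrary Riemannian metric and quantise it with Planck constant $\hbar=1/N$. A state $\rho$ has a Husimi measure $\mu_\rho$, which is the probability distribution of its position in $M$. Our main result, Theorem~\ref{thmmain}, is that
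\[ \big|\,W(\rho,\sigma)-\cW_2(\mu_\rho,\mu_\sigma)\,\big|\le C\sqrt\hbar \]
for all states $\rho,\sigma$, where $\cW_2$ is the classical Wasserstein distance. Nothing semiclassical is assumed about the states, no symmetry is assumed of $M$, and the order $\sqrt\hbar$ cannot be improved. Theorem~\ref{thmflow} then shows that quantum geodesics converge to fluids of particles moving on geodesics of $M$, with strong convergence of the velocity fields. Thus the Levi-Civita connection and the geodesic velocity equation emerge in the limit although neither was put in. Theorem~\ref{thmric} shows that $\Ric\ge K$ on $M$ if and only if the von Neumann entropy is $K$-convex on the quantum state spaces up to errors of order $\sqrt\hbar$. This is an integrated quantum form of the focusing identity of \cite{BegMa:cur}.

The principle of least action for densities is due to Benamou and Brenier \cite{BenBre}. Matrix versions were introduced by Carlen and Maas \cite{CarMaa}, Mittnenzweig and Mielke \cite{MitMie} and Chen, Georgiou and Tannenbaum \cite{CGT}, and one can base such a distance on any operator mean \cite{Wir}. It turns out that amplitude flows correspond to the harmonic mean. The existence of minimisers in Section~\ref{secact} is therefore a standard convexity argument, and our contribution is the classical limit. It holds at once for every mean between the harmonic and the arithmetic one, and so for the Carlen--Maas distance. We also prove the corresponding estimate for the Connes distance. The closest result there is Rieffel's theorem \cite{Rie} that matrix algebras converge to coadjoint orbits, which rests on the group action. Semiclassical estimates for a different transport cost on flat phase space are in \cite{GMP}, and Cotler and Hern\'andez \cite{CotHer} have recently related quantum transport distances, including those of Carlen and Maas, to the Wasserstein geometry of Husimi functions. The discrete counterpart of our problem was treated on tori by Gigli and Maas \cite{GigMaa}. We are not aware of an earlier classical limit theorem for quantum geodesics on a general curved space.

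After the preliminaries in Section~\ref{secpre} and the definitions in Section~\ref{secact}, the lower bound on $W$ is proved in Section~\ref{seclow} from a gradient estimate. The upper bound in Section~\ref{secup} is the harder half, since an arbitrary state has to be steered exactly onto another with only a fixed number of Hamiltonians. We use small random motions first to break a state into localised pieces and then to make the pieces forget their internal structure. What is left over is a transport problem of the same kind but of small mass, and this lets the estimate close on itself at the optimal order. Section~\ref{seclim} has the main theorems, Section~\ref{secfuz} returns to the fuzzy sphere and Section~\ref{secrem} discusses what remains open.

\section{Preliminaries}\label{secpre}

We recall the amplitude flow equation and state the results that we need from semiclassical analysis and from optimal transport.

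\subsection{Amplitude flows on a matrix geometry}

By a {\em matrix geometry} we mean a finite-dimensional Hilbert space $H$, a number $\hbar>0$ and self-adjoint elements $F_1,\dots,F_k$ of $A={\rm End}(H)$. The maps
\[ \del_ja={\imath\over\hbar}[F_j,a] \]
are derivations that commute with $*$ and have $\Tr\,\del_ja=0$. We regard them as partial derivatives, $\extd a=\sum_j(\del_ja)s^j$, for central self-adjoint 1-forms $s^j$ with quantum metric $\sum_js^j\tens s^j$. A state is a matrix $\rho\ge0$ of trace 1. We write $\|\ \|_1$ and $\|\ \|_2$ for the trace and Hilbert--Schmidt norms.

A real vector field has self-adjoint components $X^j\in A$. Given a time-dependent one, the {\em amplitude flow equation} of \cite{BegMa:cur} for $\psi_t\in A$ is
\begin{equation}\label{amp} \dot\psi=-\sum_j\Big((\del_j\psi)X^j+\tfrac12\psi\,\del_jX^j\Big).\end{equation}
If $\|\psi\|_2=1$ then the expectation values $\Tr(\psi^*a\psi)$ are those of the state $\rho=\psi\psi^*$. Adding $\dot\psi\psi^*$ to its adjoint gives
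\begin{equation}\label{cont} \dot\rho+\sum_j\del_jJ_j=0\end{equation}
with currents $J_j=\psi X^j\psi^*$. The {\em kinetic energy} of the flow is $\sum_j\|\psi X^j\|_2^2$.

\subsection{Quantisation of a projective manifold}\label{secquant}

Let $(M,\omega)$ be a closed connected K\"ahler manifold of complex dimension $n\ge1$ and $L$ a hermitian holomorphic line bundle whose Chern connection $\nabla$ has curvature $-\imath\omega$. We put $\hbar=1/N$ and let $H_N\subset L^2(M,L^N)$ be the space of holomorphic sections, where the measure is $\extd x=\omega^n/n!$. With $\Pi$ the orthogonal projection onto $H_N$, the Toeplitz operator of a function $h$ is $T(h)=\Pi h\Pi$. The map $T$ is unital and $T(h)^2\le T(h^2)$ for real $h$.

A smooth real function $h$ has a Hamiltonian vector field $\xi_h$ with $\omega(\ ,\xi_h)=\extd h$ and a Kostant--Souriau operator $Q_h=h-\imath\hbar\nabla_{\xi_h}$. These obey $[Q_h,Q_{h'}]=-\imath\hbar Q_{\xi_hh'}$. We fix a smooth embedding $f=(f_1,\dots,f_k):M\to\R^k$, write $\xi_j,Q_j$ for $\xi_{f_j},Q_{f_j}$, and set
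\begin{equation}\label{data} F_j=\Pi Q_j\Pi\in{\rm End}(H_N),\qquad g^{-1}=\sum_j\xi_j\tens\xi_j.\end{equation}
This gives a matrix geometry for each $N$ and a Riemannian metric $g$ on $M$, with distance $d(x,y)$. Note that $g$ need not be the K\"ahler metric. In fact every metric $g$ arises in this way, on taking for $f$ a Nash isometric embedding of the metric $\zeta\mapsto|\omega(\zeta,\ )|_g^2$. Throughout, $C,c$ denote positive constants that depend only on $M,L,f$ unless stated otherwise, and $N$ is large.

We need two standard facts about the kernel of $\Pi$. The first \cite{BouSjo,Cha}, \cite[Chap.~7]{LeF} is that
\begin{equation}\label{berg} \Pi(x,y)=(2\pi\hbar)^{-n}E(x,y)^Nu_N(x,y)+O(\hbar^\infty)\end{equation}
together with first derivatives. Here $E$ is a smooth section of $L\boxtimes\bar L$ with $|E|\le e^{-cd(x,y)^2}$, and $E=1$, $\nabla E=0$ at points of the diagonal. The functions $u_N$ are bounded in $C^1$ and $u_N(x,x)=1+O(\hbar)$.

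For the second \cite[Chap.~4]{MaMar}, take normal coordinates for the K\"ahler metric at $y$, using a unitary frame, and trivialise $L$ by radial parallel transport. Then
\begin{equation}\label{scal} \hbar^n\Pi(\sqrt\hbar z,\sqrt\hbar z')\to\Pi_\infty(z,z')\end{equation}
locally uniformly in $z,z'\in\C^n$ and uniformly in $y$ and the frame. The limit is the kernel of the projection onto the Bargmann space $\cF\subset L^2(\C^n)$, that is, the same construction for flat space with $\hbar=1$. There the Kostant--Souriau operators of linear functions exponentiate to the displacement operators $D_u$, $u\in\C^n$, which form an irreducible projective representation of $\C^n$ on $\cF$.

The {\em Husimi measure} of a state is defined by $\int h\,\extd\mu_\rho=\Tr\,\rho T(h)$. For a unit vector $\psi\in H_N$ it is $|\psi(x)|^2\extd x$. In the other direction, the {\em coherent state} $P_y$ is the projection onto the section $\Pi(\ ,y)$, and a probability measure $\mu$ gives the state $P_\mu=\int P_y\,\mu(\extd y)$. One has $T(h)=\int h(y)P_y\Pi(y,y)\extd y$. We measure how well a state is localised at $y$ by
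\[ \mom_y(\rho)=\hbar+\int d(x,y)^2\mu_\rho(\extd x),\]
so that $\mom_y(P_y)\le C\hbar$ by (\ref{berg}).

\subsection{Classical geodesic flows and optimal transport}\label{secot}

The Wasserstein distance $\cW_p(\mu,\nu)$ is the least value of $(\int d(x,y)^p\extd\pi)^{1/p}$ over couplings $\pi$ of $\mu,\nu$. The following facts are in \cite{Vil}. First,
\begin{equation}\label{dual} \tfrac12\cW_2(\mu_0,\mu_1)^2=\sup_S\Big(\int S_1\extd\mu_1-\int S_0\extd\mu_0\Big)\end{equation}
over Lipschitz functions on $[0,1]\times M$ with $\dot S+\frac12|\nabla S|^2\le0$ almost everywhere. Similarly, $\cW_1(\mu,\nu)$ is the supremum of $\int S\,\extd(\mu-\nu)$ over 1-Lipschitz $S$. If $\mu_0$ is absolutely continuous then the $\cW_2$-geodesic from $\mu_0$ to $\mu_1$ is unique.

Next, let $\lambda=e^{-V}{\rm vol}_g$ be the normalised Liouville measure, $\Ent(\mu)$ the entropy of $\mu$ relative to $\lambda$, and $\Ric_\lambda=\Ric+{\rm Hess}\,V$. This is just the Ricci tensor when $V$ is constant, for example for the K\"ahler metric. Then $\Ric_\lambda\ge Kg$ if and only if
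\begin{equation}\label{convex} \Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\,\Ent(\mu_1)-\tfrac K2t(1-t)\cW_2(\mu_0,\mu_1)^2\end{equation}
along every $\cW_2$-geodesic whose ends have finite entropy.

Finally, we use the superposition principle \cite[Thm.~8.2.1]{AGS}. If a weakly continuous family $\mu_t$ obeys $\dot\mu+{\rm div}(X\mu)=0$ with $X\in L^2(\mu_t\extd t)$, then $\mu_t$ is the law at time $t$ of a random integral curve of $X$.

\section{The principle of least action}\label{secact}

In this section we work with any matrix geometry. For a state $\rho$ and self-adjoint $J=(J_1,\dots,J_k)$, let
\begin{equation}\label{action} \cA(\rho,J)=\sup_{Z_j\in A}\sum_j\Big(2\,{\rm Re}\,\Tr(Z_j^*J_j)-\Tr(Z_j\rho Z_j^*)\Big),\end{equation}
and let $\cA^-\le\cA$ be the same supremum over self-adjoint $Z_j$. If $\rho$ is invertible with eigenvalues $\rho_a$ then both have the form $\sum_{j,a,b}|(J_j)_{ab}|^2/\theta(\rho_a,\rho_b)$, where $\theta$ is the harmonic mean for $\cA$ and the arithmetic mean for $\cA^-$. The action of Carlen and Maas uses the logarithmic mean and so lies between them.

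For an amplitude flow, the $j$th term of (\ref{action}) is $2\,{\rm Re}\,\Tr((Z_j\psi)^*\psi X^j)-\|Z_j\psi\|_2^2$. Hence $\cA$ is at most the kinetic energy, with equality if $\psi$ is invertible.

\begin{definition} A {\em path} is a solution of (\ref{cont}) on $[0,1]$ with $\rho_t$ an absolutely continuous family of states and $J_t$ self-adjoint and square integrable in time. Its {\em action} is $\int_0^1\cA(\rho_t,J_t)\extd t$. We let $W(\rho_0,\rho_1)^2\in[0,\infty]$ be the infimum of the actions of paths from $\rho_0$ to $\rho_1$, and call a path of finite action that attains it a {\em quantum geodesic}.
\end{definition}

We define $W^-$ in the same way from $\cA^-$. The Connes distance, for the Lipschitz seminorm given by the quantum metric, is
\[ d_C(\rho,\sigma)=\sup\Big\{\Tr(\rho-\sigma)a\ :\ a=a^*,\ \sum_j(\del_ja)^2\le1\Big\}.\]

\begin{proposition}\label{propbasic}
(1) $W$ is symmetric and obeys the triangle inequality, and $d_C\le W^-\le W$.

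(2) If $W(\rho_0,\rho_1)<\infty$ then there is a quantum geodesic from $\rho_0$ to $\rho_1$, and along it $W(\rho_s,\rho_t)=|t-s|W(\rho_0,\rho_1)$.

(3) $W^2$ is jointly convex and lower semicontinuous, so that $W(\int\rho_q\extd p,\int\sigma_q\extd p)^2\le\int W(\rho_q,\sigma_q)^2\extd p$ for any probability measure $p$.

(4) If $U$ is the propagator from time $0$ to $1$ of $\imath\hbar\dot\psi=\sum_jv_j(t)F_j\psi$, where $v(t)\in\R^k$, then $W(\rho,U\rho U^*)^2\le\int_0^1|v|^2\extd t$.

(5) If four states obey $\alpha+\eps\alpha'=\beta+\eps\beta'$ with $\eps>0$ then $W(\alpha,\beta)\le\sqrt\eps\,\big(W(\alpha,\alpha')+W(\beta,\beta')\big)$.
\end{proposition}
\begin{proof} Paths can be reversed, and running one in time $\tau$ divides its action by $\tau$. Joining two paths with the best division of time gives the triangle inequality. Along a path,
\begin{equation}\label{CS} {\extd\over\extd t}\Tr\,\rho a=\sum_j\Tr\,J_j\del_ja\le\cA^-(\rho,J)^{1/2}\Big(\sum_j\Tr\,\rho(\del_ja)^2\Big)^{1/2}\end{equation}
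for fixed self-adjoint $a$, which completes (1).

The function $\cA$ is a supremum of linear functions, so the action is convex and weakly lower semicontinuous. Taking $Z_j$ to be a multiple of a unitary gives $\|J_j\|_1^2\le\cA$. Hence any sequence of paths of bounded action has a subsequence along which $J$ converges weakly in $L^2$ and $\rho$ uniformly. This proves the existence in (2) and the first part of (3), and the rest of (3) is Jensen's inequality. If we cut a geodesic into pieces of duration $\tau_i$, action $a_i$ and distance $W_i$ between their ends, then $W\le\sum W_i\le\sum\sqrt{\tau_ia_i}\le(\sum a_i)^{1/2}=W$. Equality forces $W_i=\tau_iW$.

For (4), the unitary evolution of $\rho$ is a path with $J_j=v_j\rho$ and $\cA=|v|^2$. For (5), let $\gamma=(\alpha+\eps\alpha')/(1+\eps)$. Writing $\alpha=(\alpha+\eps\alpha)/(1+\eps)$, we have $W(\alpha,\gamma)^2\le\eps W(\alpha,\alpha')^2$ by (3), and likewise for $\beta$. \end{proof}

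The device in (5) is borrowed from Alicki and Fannes \cite{AliFan}. It makes up for the fact that two nearby quantum states need not have a large common part.

\begin{theorem}\label{thmHR} Suppose that the $F_j$ act irreducibly on $H$. Then $W$ is a bounded metric and any two states are joined by a quantum geodesic. If $\rho_0,\rho_1$ are invertible and $\psi_0\psi_0^*=\rho_0$ then
\[ W(\rho_0,\rho_1)^2=\inf\int_0^1\sum_j\|\psi_tX_t^j\|_2^2\,\extd t\]
over amplitude flows (\ref{amp}) that start at $\psi_0$ and have $\psi_1\psi_1^*=\rho_1$. A geodesic consisting of invertible states is itself given by such a flow.
\end{theorem}
\begin{proof} By Schur's lemma, the $\del_j$ have only scalars as their common kernel. So $d_C$ separates states, and $J\mapsto\sum\del_jJ_j$ maps onto the traceless self-adjoint matrices. It follows that the straight segment between two states that are both $\ge c>0$ is a path of action bounded in terms of $c$.

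The closure of the group generated by the $e^{\imath tF_j}$ is compact and irreducible, so averaging over it sends every state to $1/\dim H$. Some finite average $\Psi$ over elements of the group itself therefore has $\Psi(\rho)\ge1/(2\dim H)$ for all $\rho$. By (3) and (4) above, $W(\rho,\Psi(\rho))$ is bounded. Hence $W$ is bounded and geodesics exist.

Now let $(\rho,J)$ be a path of invertible states. Substituting $X^j=\psi^{-1}J_j(\psi^*)^{-1}$ in (\ref{amp}) gives an ordinary differential equation for $\psi$. While its solution exists, $\psi\psi^*$ has the same derivative as $\rho$ by (\ref{cont}), so $\psi\psi^*=\rho$. Thus $\psi$ stays in a compact set of invertible matrices and exists on $[0,1]$, with kinetic energy $\cA(\rho,J)$. Finally, mixing a geodesic between invertible states with a small multiple of the straight segment gives a path of invertible states of nearly minimal action. \end{proof}

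\section{A gradient estimate and the lower bound}\label{seclow}

From now on the matrix geometry is (\ref{data}). We write $r=r(x,y)=d(x,y)/\sqrt\hbar$ and call a family of operators on $L^2(M,L^N)$ {\em local} if, for every $m$, its kernel is bounded by $C_m\hbar^{-n}(1+r)^{-m}$. Local operators are uniformly bounded, by the Schur test, and are closed under products. The projection $\Pi$ is local by (\ref{berg}). For a local operator $R$ and a function $h$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{loc} \|[h,R]\psi\|^2\le C_m\iint\hbar^{-n}(1+r)^{-m}|h(x)-h(y)|^2|\psi(y)|^2\,\extd x\,\extd y.\end{equation}
The comparison with Kostant--Souriau operators in the next lemma is a familiar method, see \cite{ChaPol}.

\begin{lemma}\label{lemcomm} There are local operators $R_j$ such that $Q_j-\hbar R_j$ commutes with $\Pi$ and restricts to $F_j$ on $H_N$. Moreover, for smooth $h$ and $\psi\in H_N$,
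\begin{gather}\label{dT} \del_jT(h)=T(\xi_jh)+\imath\Pi[h,R_j]\Pi,\\
\label{Ff} \|(F_j-f_j)\psi\|\le C\sqrt\hbar\,\|\psi\|,\qquad\|[F_i,F_j]\|\le C\hbar.\end{gather}
\end{lemma}
\begin{proof} Near the diagonal write $\nabla E=-\imath\alpha\tens E$. The 1-form $\alpha$ on $M\times M$ vanishes at points of the diagonal, and $\extd\alpha=\omega_x-\omega_y$. Let $h$ be smooth and real and let $\hat\xi=(\xi_h,\xi_h)$. The kernel of $[Q_h,\Pi]$ is $(h(x)-h(y)-\imath\hbar\nabla_{\hat\xi})\Pi(x,y)$. By (\ref{berg}) this is
\[ (2\pi\hbar)^{-n}E^N\big(\phi\,u_N+O(\hbar)\big)+O(\hbar^\infty),\qquad\phi=h(x)-h(y)-\alpha(\hat\xi)\]
near the diagonal, and $O(\hbar^\infty)$ elsewhere. Cartan's formula gives $\extd\phi=-\mathcal L_{\hat\xi}\alpha$, which vanishes at points of the diagonal because $\hat\xi$ is tangent to it. So $\phi=O(d(x,y)^2)$ and $\hbar^{-1}[Q_h,\Pi]$ is local. In the same way, $\alpha=O(d(x,y))$ shows that $\hbar^{-1/2}(Q_h-h)\Pi$ is local.

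We put $\hbar R_j=\Pi Q_j(1-\Pi)+(1-\Pi)Q_j\Pi=[Q_j,\Pi]\Pi-\Pi[Q_j,\Pi]$. This has the stated properties. Then $[F_j,T(h)]=\Pi[Q_j-\hbar R_j,h]\Pi$ gives (\ref{dT}), and $F_j\psi=Q_j\psi-\hbar R_j\psi$ gives the first part of (\ref{Ff}). The second part follows from $[F_i,F_j]=\Pi[Q_i,Q_j]\Pi-\hbar^2\Pi[R_i,R_j]\Pi$. \end{proof}

We next absorb the error in (\ref{dT}) by smoothing with a kernel that has a heavy tail.

\begin{proposition}\label{propgrad} There is a Markov operator $\cK$ on functions on $M$, with a smooth kernel obeying $\int d(x,y)^2\cK(x,\extd y)\le C\hbar$, such that
\[ \sum_j\big(\del_jT(\cK S)\big)^2\le(1+C\sqrt\hbar)\,T\big(\cK|\nabla S|^2\big)\]
for every real Lipschitz function $S$.
\end{proposition}
\begin{proof} Let $m=2n+2$ and let $\cG$ be the Markov operator whose kernel with respect to ${\rm vol}_g$ is $(1+|f(x)-f(y)|^2/\hbar)^{-m}$ divided by its integral over $y$. This kernel is comparable to $\hbar^{-n}(1+r)^{-2m}$, and $|\nabla_x\cG|\le C\hbar^{-1/2}\cG$. Let $\Delta$ be the Laplacian of $g$ and put
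\[ \cK={e^{\hbar\Delta}+\sqrt\hbar\,\cG e^{\hbar\Delta}\over1+\sqrt\hbar}.\]
We use the Gaussian upper bound for the heat kernel and the estimate $|\nabla e^{\hbar\Delta}S|^2\le e^{C\hbar}e^{\hbar\Delta}|\nabla S|^2$, see \cite{BGL}. The former gives the second moment bound for $\cK$, and also
\begin{equation}\label{kern} e^{\hbar\Delta}\le C\cG,\qquad\cG\le C\cG e^{\hbar\Delta}\end{equation}
as kernels. For the second inequality, note that half the mass of the symmetric heat kernel lies within distance $C\sqrt\hbar$, and that over this distance $\cG$ varies by a bounded factor.

Let $w=(\cG|\nabla S|^2)^{1/2}$, so that $w(x)\le C(1+r)^mw(y)$. Integrating along a geodesic, any function $h$ with $|\nabla h|\le Cw$ obeys
\begin{equation}\label{osc} |h(x)-h(y)|\le C\sqrt\hbar\,(1+r)^{m+1}w(y).\end{equation}
By (\ref{kern}), this applies to $h_0=e^{\hbar\Delta}S$. Writing $\nabla\cG h_0(y)=\int\nabla_y\cG(y,x)(h_0(x)-h_0(y))\,{\rm vol}_g(\extd x)$ and using $m>2n+1$, we obtain $|\nabla\cG h_0|\le Cw$. Hence $h=h_0+\sqrt\hbar\,\cG h_0$ has $|\nabla h|\le|\nabla h_0|+C\sqrt\hbar\,w$ and also obeys (\ref{osc}).

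Let $\psi\in H_N$. Then (\ref{loc}) and (\ref{osc}) give $\|[h,R_j]\psi\|\le C\sqrt\hbar\|w\psi\|$, while $\sum_j(\xi_jh)^2=|\nabla h|^2$. So by (\ref{dT}),
\[ \sum_j\|\del_jT(h)\psi\|^2\le\big(\||\nabla h_0|\psi\|+C\sqrt\hbar\|w\psi\|\big)^2\le(1+C\sqrt\hbar)\big(\||\nabla h_0|\psi\|^2+\sqrt\hbar\,c\|w\psi\|^2\big),\]
where $c$ is chosen so that $cw^2\le\cG e^{\hbar\Delta}|\nabla S|^2$. The right side is at most $(1+C\sqrt\hbar)\int|\psi|^2\cK|\nabla S|^2\extd x$. Since $h=(1+\sqrt\hbar)\cK S$, the result follows. \end{proof}

Gradient estimates are dual to transport estimates, as in \cite{Kuw}, and this gives us the lower bound.

\begin{corollary}\label{corlow} For all states $\rho_0,\rho_1$,
\[ \cW_2(\mu_{\rho_0},\mu_{\rho_1})\le W^-(\rho_0,\rho_1)+C\sqrt\hbar,\qquad\cW_1(\mu_{\rho_0},\mu_{\rho_1})\le d_C(\rho_0,\rho_1)+C\sqrt\hbar.\]
\end{corollary}
\begin{proof} Let $S$ be as in (\ref{dual}), $a_t=T(\cK S_t)$ and $b=1+C\sqrt\hbar$. Along any path, the definition of $\cA^-$ and Proposition~\ref{propgrad} give
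\[ {\extd\over\extd t}\Tr\,\rho a\le\Tr\,\rho T(\cK\dot S)+{1\over2b}\sum_j\Tr\,\rho(\del_ja)^2+{b\over2}\cA^-(\rho,J)\le{b\over2}\cA^-(\rho,J).\]
Hence the $\cW_2$-distance between the measures $\mu_{\rho_i}\cK$ is at most $\sqrt b\,W^-(\rho_0,\rho_1)$. These measures are within $C\sqrt\hbar$ of the $\mu_{\rho_i}$, and the factor $\sqrt b$ can be absorbed into the error because $\cW_2$ is bounded. For the second statement, test $d_C$ on $T(\cK S)/\sqrt b$ with $S$ 1-Lipschitz. \end{proof}

Since $\mom_y(\rho)-\hbar=\cW_2(\mu_\rho,\delta_y)^2$, we have in particular
\begin{equation}\label{momW} \mom_y(\sigma)\le C\big(\mom_y(\rho)+W(\rho,\sigma)^2\big).\end{equation}

\section{Steering of quantum states and the upper bound}\label{secup}

Our basic tool is a random motion on the scale $\sqrt\hbar$. Let $\gamma_s$ be the centred Gaussian measure on $\R^k$ with variance $s^2$ in each coordinate and let
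\[ U_v=e^{-\imath v\cdot F/\sqrt\hbar},\qquad\Phi_s(\rho)=\int U_v\rho U_v^*\,\gamma_s(\extd v).\]
By parts (3) and (4) of Proposition~\ref{propbasic},
\begin{equation}\label{kick} W(\rho,\Phi_s\rho)\le s\sqrt{k\hbar}.\end{equation}

\subsection{Localisation and transport}

We first observe that $\Phi_1$ is also the effect of an unsharp joint measurement of the $F_j$, in the manner of Arthurs and Kelly \cite{ArtKel}.

\begin{lemma}\label{lemloc} For any state $\rho$ there are a probability measure $p$ on $\R^k$, states $\rho_q$ and points $y_q\in M$, measurable in $q$, such that
\[ \Phi_1\rho=\int\rho_q\,p(\extd q),\qquad\int\mom_{y_q}(\rho_q)\,p(\extd q)\le C\hbar.\]
If $\rho$ is supported in a subspace invariant under all the $F_j$ then so are the $\rho_q$.
\end{lemma}
\begin{proof} Let $\phi$ be the square root of the density of $\gamma_1$ and
\[ K_q=(2\pi\sqrt\hbar)^{-k/2}\int e^{\imath v\cdot q/\sqrt\hbar}\,U_v\,\phi(v)\extd v.\]
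Plancherel's theorem gives $\Phi_1\rho=\int K_q\rho K_q^*\extd q$, and we define $\rho_q\,p(\extd q)=K_q\rho K_q^*\extd q$. Multiplying $K_q$ by $q_j$ amounts to applying $\imath\sqrt\hbar\,\del/\del v_j$ to $U_v\phi$. By the commutator bound in (\ref{Ff}),
\[ \imath\sqrt\hbar\,{\del U_v\over\del v_j}=\Big(\int_0^1U_{tv}F_jU_{tv}^*\extd t\Big)U_v=\big(F_j+O(\sqrt\hbar|v|)\big)U_v.\]
Hence, for a unit vector $\psi$, Plancherel's theorem again gives
\[ \int\|(F_j-q_j)K_q\psi\|^2\extd q\le C\hbar\int\big(|v|^2\phi^2+|\nabla\phi|^2\big)\extd v\le C\hbar.\]
By (\ref{Ff}), we can replace $F_j$ here by multiplication by $f_j$. Let $f(y_q)$ be a Borel choice of a nearest point of $f(M)$ to $q$. Then $d(x,y_q)\le C|f(x)-q|$ for all $x$, which gives the moment bound. The last statement is clear from the formula for $K_q$. \end{proof}

\begin{lemma}\label{lemmove} For $x,y\in M$ there is a unitary $U$, in the algebra generated by the $F_j$, such that $W(\rho,U\rho U^*)\le d(x,y)$ and $\mom_y(U\rho U^*)\le C\mom_x(\rho)$ for all $\rho$.
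\end{lemma}
\begin{proof} Let $\gamma_t$ be a minimising geodesic from $x$ to $y$ and $v_j(t)=g(\dot\gamma,\xi_j)$. Then $\dot\gamma=\sum v_j\xi_j$ and $|v|=d(x,y)$ by (\ref{data}). We take the propagator $U$ of Proposition~\ref{propbasic}(4), which gives the bound on $W$.

Let $h_t=|f-f(\gamma_t)|^2$, which is comparable to $d(\ ,\gamma_t)^2$. We have
\[ \dot h+\sum_jv_j\xi_jh=2\sum_{i,j}v_j\big(f_i-f_i(\gamma_t)\big)\big(\xi_jf_i-(\xi_jf_i)(\gamma_t)\big)\le Ch.\]
Also $|h(x')-h(x'')|\le C(\ell^2+\ell\sqrt{h(x'')})$, where $\ell=d(x',x'')$. So for a unit vector $\psi\in H_N$, (\ref{loc}) gives $\|[h,R_j]\psi\|\le C(\hbar+\langle\psi,h\psi\rangle)$. It follows from (\ref{dT}) that $e(t)=\hbar+\Tr\,\rho_tT(h_t)$ obeys $\dot e\le Ce$ along the evolution. Gronwall's lemma completes the proof. \end{proof}

\subsection{Loss of memory}

Lemma~\ref{lemmove} takes a localised state to the right place but does not control what state it arrives in. The next lemma says that a wider random motion erases this information. Its flat space version belongs to quantum harmonic analysis \cite{Wer}.

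\begin{lemma}\label{lemmix} Given $\Lambda,\delta>0$, there are $s$ and $N_0$ such that $\|\Phi_s\rho-\Phi_s\sigma\|_1\le\delta$ whenever $N\ge N_0$, $y\in M$ and $\mom_y(\rho),\mom_y(\sigma)\le\Lambda\hbar$.
\end{lemma}
\begin{proof} By the spectral decomposition and Markov's inequality, it is enough to treat pure states, with a larger $\Lambda$ and a smaller $\delta$.

We start in flat space. As $y$ and the unitary frame vary, the maps $v\mapsto\sum v_j\xi_j(y)$ form a compact family of linear surjections $\ell:\R^k\to\C^n$. For trace class $Y$ on $\cF$, let $\Phi_s^\ell(Y)=\int D_{\ell v}YD_{\ell v}^*\gamma_s(\extd v)$. Translating $\gamma_s$ by a fixed vector changes it by $O(1/s)$ in total variation. Hence $\|\Phi_s^\ell(D_uYD_u^*-Y)\|_1\to0$ as $s\to\infty$, uniformly in $\ell$. By irreducibility and the Hahn--Banach theorem, the operators $D_uYD_u^*-Y$ span a dense subspace of the traceless ones. Since the $\Phi_s^\ell$ are contractions, they tend to zero uniformly in $\ell$ on each compact set of traceless operators.

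Choose $\Lambda'$ large enough compared with $\Lambda$ to allow for the ratio of $g$ to the K\"ahler metric. The set $\mathcal C$ of unit vectors in $\cF$ with $\||z|\psi\|^2\le\Lambda'$ is compact, because $\Pi_\infty$ becomes a compact operator when cut off to a ball. We fix $s$ such that $\|\Phi_s^\ell(\rho-\sigma)\|_1\le\delta/2$ for all $\ell$ and all pure states from $\mathcal C$.

Suppose that the lemma fails for this $s$, along a sequence of $N$ with points $y_N$ and unit vectors $\psi_N,\psi_N'$. We may assume that the $y_N$ and their frames converge, with limiting map $\ell$. Let $\cI_N:L^2(M,L^N)\to L^2(\C^n)$ restrict to a small fixed ball about $y_N$, pass to the rescaled coordinates of (\ref{scal}) and multiply by the square root of the Jacobian. This is isometric on sections supported in the ball. By (\ref{scal}), $\chi\cI_N\Pi\cI_N^*\chi'$ converges in norm to the compact operator $\chi\Pi_\infty\chi'$ for any cutoffs $\chi,\chi'$ to balls. The moment bound makes the tails of $\psi_N=\Pi\psi_N$ uniformly small. So along a subsequence, $\cI_N\psi_N$ converges not only weakly but in norm, to some $\psi\in\mathcal C$. Similarly $\cI_N\psi_N'\to\psi'\in\mathcal C$.

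Fix $v$ and put $h=v\cdot f$. By Lemma~\ref{lemcomm} and Duhamel's formula, $U_v\psi_N$ differs from $e^{-\imath Q_h/\sqrt\hbar}\psi_N$ by $O(\sqrt\hbar|v|)$. The latter operator is parallel transport along the flow of $\xi_h$ for time $\sqrt\hbar$, followed by multiplication by $e^{-\imath h/\sqrt\hbar}$. In the rescaled coordinates, the flow converges to translation by $\ell v$, the connection converges to that of flat space, and $(h-h(y_N))/\sqrt\hbar$ converges to a linear function. These are the ingredients of $D_{\ell v}$, so
\[ \big\|e^{\imath h(y_N)/\sqrt\hbar}\,U_v\psi_N-\cI_N^*D_{\ell v}\psi\big\|\to0.\]
The phase does not affect the state. By dominated convergence in $v$, the difference between $\Phi_s(|\psi_N\rangle\langle\psi_N|)$ and $\cI_N^*\Phi_s^\ell(|\psi\rangle\langle\psi|)\cI_N$ tends to zero in trace norm, and likewise for $\psi_N'$. This contradicts the choice of $s$. \end{proof}

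\begin{corollary}\label{corirr} For large $N$, the $F_j$ act irreducibly on $H_N$.
\end{corollary}
\begin{proof} Fix $y$. By Lemmas~\ref{lemloc} and~\ref{lemmove}, every nonzero invariant subspace supports a state with $\mom_y\le C\hbar$. If there were two orthogonal such subspaces then, since $\Phi_s$ preserves both, we would contradict Lemma~\ref{lemmix} with $\delta=1$. \end{proof}

\subsection{Closing the estimate}

We can now steer any state exactly onto a coherent one, at a cost no greater than its spread suggests.

\begin{proposition}\label{propmom} For large $N$, all states $\rho$ and all $y\in M$, we have $W(\rho,P_y)\le C\,\mom_y(\rho)^{1/2}$.
\end{proposition}
\begin{proof} Let $C_*=C_*(N)$ be the best constant in this inequality. It is finite by Theorem~\ref{thmHR} and Corollary~\ref{corirr}, since $\mom_y\ge\hbar$. We will show that $C_*\le C+\frac12C_*$.

By Lemma~\ref{lemmove}, $W(\sigma,P_y)\le d(x,y)+CC_*\mom_x(\sigma)^{1/2}$ for any state $\sigma$ and any $x$. We apply this to the pieces $\rho_q$ of Lemma~\ref{lemloc} with $x=y_q$. By the triangle inequality in $M$, followed by (\ref{momW}) and (\ref{kick}),
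\[ \int d(y_q,y)^2\extd p\le2\int\mom_{y_q}(\rho_q)\extd p+2\mom_y(\Phi_1\rho)\le C\mom_y(\rho).\]
Convexity of $W^2$ and (\ref{kick}) now give a constant $C_1$, independent of $N$, such that
\begin{equation}\label{boot} W(\rho,P_y)\le C_1\big(\mom_y(\rho)^{1/2}+C_*\sqrt\hbar\big)\end{equation}
for all $\rho$ and $y$. Fix $\Lambda\ge4C_1^2$ large enough that $\mom_y(P_y)\le\Lambda\hbar$, and fix $\delta$ by $8C_1\sqrt\delta=1$. If $\mom_y(\rho)\ge\Lambda\hbar$ then (\ref{boot}) gives $W(\rho,P_y)\le(C_1+\frac12C_*)\mom_y(\rho)^{1/2}$, as required.

Suppose instead that $\mom_y(\rho)\le\Lambda\hbar$. Take $s$ from Lemma~\ref{lemmix} and put $\alpha=\Phi_s\rho$ and $\beta=\Phi_sP_y$. Then $\|\alpha-\beta\|_1\le\delta$, and $\mom_y(\alpha),\mom_y(\beta)\le C_2\hbar$ by (\ref{momW}) and (\ref{kick}). We split $\alpha-\beta$ into positive parts whose moments we control. For $\eta>0$, let
\[ G=\big(1+\eta\hbar^{-1}T(d(\ ,y)^2)\big)^{1/2}.\]
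Since $(G-1)^2\le G^2-1$, we have $\|(G-1)\alpha^{1/2}\|_2^2\le\eta C_2$ and hence $\|G\alpha G-\alpha\|_1\le2\sqrt{\eta C_2}+\eta C_2$. The same holds for $\beta$. So we can fix $\eta$, independent of $N$, such that $Y=G(\alpha-\beta)G$ has $\|Y\|_1\le2\delta$. Let $Y_\pm$ be its positive and negative parts and $E_\pm=G^{-1}Y_\pm G^{-1}\ge0$. Then
\[ \alpha+E_-=\beta+E_+,\qquad\Tr\,G^2(E_++E_-)\le2\delta.\]
The $E_\pm$ thus have a common trace $\eps\le\delta$. If $\eps>0$ then the states $\alpha'=E_-/\eps$ and $\beta'=E_+/\eps$ have $\eps\,\mom_y(\alpha'),\eps\,\mom_y(\beta')\le C\hbar$. By Proposition~\ref{propbasic}(5) and (\ref{boot}),
\[ W(\alpha,\beta)\le\sqrt\eps\sum_{\tau=\alpha,\alpha',\beta,\beta'}W(\tau,P_y)\le C\sqrt\hbar+4C_1\sqrt\delta\,C_*\sqrt\hbar=(C+\tfrac12C_*)\sqrt\hbar,\]
and this is trivially true if $\eps=0$. Adding (\ref{kick}) for $\rho$ and for $P_y$, and using $\hbar\le\mom_y(\rho)$, we again have $W(\rho,P_y)\le(C+\frac12C_*)\mom_y(\rho)^{1/2}$. \end{proof}

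\section{The classical limit of quantum geodesics}\label{seclim}

\subsection{Convergence of distances}

We are now ready for the main result.

\begin{theorem}\label{thmmain} For the matrix geometries (\ref{data}) and all large $N$, any two states $\rho,\sigma$ are joined by a quantum geodesic, and
\begin{gather*} \cW_2(\mu_\rho,\mu_\sigma)-C\sqrt\hbar\le W^-(\rho,\sigma)\le W(\rho,\sigma)\le\cW_2(\mu_\rho,\mu_\sigma)+C\sqrt\hbar,\\
|d_C(\rho,\sigma)-\cW_1(\mu_\rho,\mu_\sigma)|\le C\sqrt\hbar.\end{gather*}
Every probability measure $\mu$ on $M$ is within $C\sqrt\hbar$ in $\cW_2$ of the Husimi measure of $P_\mu$. For each of the three distances, the order $\sqrt\hbar$ of the error is optimal.
\end{theorem}
\begin{proof} Existence follows from Theorem~\ref{thmHR} and Corollary~\ref{corirr}, and the lower bounds are Corollary~\ref{corlow}. The statement about $P_\mu$ follows from $\mom_y(P_y)\le C\hbar$.

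By Lemma~\ref{lemmove} and Proposition~\ref{propmom}, $W(P_x,P_y)\le d(x,y)+C\sqrt\hbar$. Averaging over an optimal coupling gives
\[ W(P_\mu,P_\nu)\le\cW_2(\mu,\nu)+C\sqrt\hbar,\qquad d_C(P_\mu,P_\nu)\le\cW_1(\mu,\nu)+C\sqrt\hbar.\]
Given $\rho$, let $\mu$ be the law of $y_q$ in Lemma~\ref{lemloc}. Then $W(\Phi_1\rho,P_\mu)^2\le\int W(\rho_q,P_{y_q})^2\extd p\le C\hbar$ by Proposition~\ref{propmom}. So $d_C(\rho,P_\mu)\le W(\rho,P_\mu)\le C\sqrt\hbar$, and $\cW_2(\mu_\rho,\mu)\le C\sqrt\hbar$ by Corollary~\ref{corlow}. Doing the same for $\sigma$, the upper bounds follow from the triangle inequality.

For optimality, take $d(x,y)=b\sqrt\hbar$ with $b$ large but fixed. Let $e_x,e_y$ be unit vectors for $P_x,P_y$ with real inner product $\tau$, and let $\rho_\pm$ be the projections onto the orthogonal vectors $e_x\pm e_y$. Then $a=\rho_+-\rho_-$ has $\Tr\,a^2=2$, and $\|\del_ja\|\le2\hbar^{-1}\|(F_j-f_j(x))a\|\le Cb/\sqrt\hbar$ by (\ref{Ff}). Hence $d_C(\rho_+,\rho_-)\ge c\sqrt\hbar/b$. On the other hand, the Husimi densities differ by at most $C(|e_x||e_y|+|\tau||e_x|^2+|\tau||e_y|^2)$. Since $\Pi$ is local, and by \cite[Thm.~6.15]{Vil},
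\[ \cW_2(\mu_{\rho_+},\mu_{\rho_-})^2\le2\int d(\ ,x)^2\,\extd|\mu_{\rho_+}-\mu_{\rho_-}|\le C\hbar/b^4.\]
For large enough $b$, all three quantum distances therefore exceed $\cW_2\ge\cW_1$ by at least a fixed multiple of $\sqrt\hbar$. \end{proof}

In particular, the quantum state spaces converge in the Gromov--Hausdorff sense to the Wasserstein space of $(M,g)$. This holds for every distance between $W^-$ and $W$, including that of Carlen and Maas.

\subsection{Emergence of the geodesic velocity equation}

We next show that the flows themselves converge. The statement covers quantum geodesics and also amplitude flows of nearly least action, as supplied by Theorem~\ref{thmHR}.

\begin{theorem}\label{thmflow} Let $(\rho^N,J^N)$ be paths with action $W(\rho_0^N,\rho_1^N)^2+o(1)$, and suppose that the Husimi measures of their ends converge weakly to $\mu_0,\mu_1$. Then along a subsequence:

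(1) The Husimi measures of $\rho_t^N$ converge uniformly in $t$ to a $\cW_2$-geodesic $\mu_t$. There are a vector field $X_t$ and a random minimising geodesic $\gamma$ of $(M,g)$ such that $\gamma_t$ has law $\mu_t$ and $\dot\gamma_t=X_t(\gamma_t)$ for almost all $t$.

(2) If the paths come from amplitude flows $(\psi_N,X_N)$ whose time-integrated kinetic energy is $W(\rho_0^N,\rho_1^N)^2+o(1)$ then, for all continuous real functions $b^j$ on $[0,1]\times M$,
\[ \int_0^1\sum_j\|\psi_NX_N^j-T(b^j)\psi_N\|_2^2\,\extd t\to\int_0^1\!\!\int\sum_j\big(g(X_t,\xi_j)-b^j\big)^2\extd\mu_t\,\extd t.\]
If $\mu_0$ is absolutely continuous then no subsequence is needed.
\end{theorem}
\begin{proof} By Corollary~\ref{corlow}, the Husimi measures at times $s,t$ are within $C|t-s|^{1/2}+C\sqrt\hbar$ of each other. So a subsequence converges uniformly to a continuous curve $\mu_t$. By Theorem~\ref{thmmain}, the actions tend to $D^2$, where $D=\cW_2(\mu_0,\mu_1)$.

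The functionals $b\mapsto\int\Tr\,J_j^NT(b)\extd t$ are measures on $[0,1]\times M$ of bounded total variation, and we may assume that they converge to measures $\nu_j$. Taking $Z_j=T(b^j)$ in (\ref{action}) and using $T(b^j)^2\le T((b^j)^2)$, we have in the limit
\[ 2\sum_j\int b^j\extd\nu_j-\iint|b|^2\extd\mu_t\extd t\le D^2\]
for all continuous $b$. Hence $\nu_j=u^j\mu_t\extd t$ with $\iint|u|^2\extd\mu_t\extd t\le D^2$.

For a fixed smooth function $h$, (\ref{dT}) and (\ref{loc}) give $\del_jT(h)=T(\xi_jh)+O(\sqrt\hbar)$. Passing to the limit in (\ref{cont}), we find $\dot\mu+{\rm div}(X\mu)=0$ with $X=\sum u^j\xi_j$. By (\ref{data}), $|X|\le|u|$, with equality only if $u^j=g(X,\xi_j)$. The superposition principle now gives a random integral curve $\gamma$ of $X$ with
\[ D^2\le\mathbb E\,d(\gamma_0,\gamma_1)^2\le\mathbb E\int_0^1|\dot\gamma|^2\extd t=\iint|X|^2\extd\mu_t\extd t\le\iint|u|^2\extd\mu_t\extd t\le D^2.\]
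Equality holds throughout. So $\gamma$ is almost surely a minimising geodesic of constant speed, the coupling $(\gamma_0,\gamma_1)$ is optimal and $u^j=g(X,\xi_j)$. This proves (1).

For (2), we expand the square. The kinetic energy tends to $D^2=\iint|u|^2$. The cross term is $-2\sum_j\int\Tr\,J_j^NT(b^j)\extd t$, which tends to $-2\iint u\cdot b$. The last term tends to $\iint|b|^2$, because $\|T(b^j)^2-T((b^j)^2)\|\to0$ by (\ref{loc}) applied to $\Pi$. Finally, if $\mu_0$ is absolutely continuous then the geodesic $\mu_t$ and its velocity field are unique. \end{proof}

Part (1) says that $X$ obeys the geodesic velocity equation $\dot X+\nabla_XX=0$ along the trajectories of the fluid, for the Levi-Civita connection of $g$. No smoothness of $\mu_0,\mu_1$ is needed. In part (2) the limit can be made as small as we like by the choice of $b$. In this sense the quantum velocity components converge strongly to the classical ones.

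\subsection{Recovery of the Ricci tensor}

For a smooth classical geodesic flow with $V$ constant, the identity of \cite{BegMa:cur} for the convective derivative of ${\rm div}X$ integrates to
\[ {\extd^2\over\extd t^2}\Ent(\mu_t)=\int\big((\nabla_iX^j)(\nabla_jX^i)+\Ric(X,X)\big)\extd\mu_t.\]
The inequality (\ref{convex}) expresses a lower bound on $\Ric$ in this way without any derivatives. We show that it has an exact counterpart for the von Neumann entropy, which we normalise as $\Ent_N(\rho)=\Tr\,\rho\log\rho+\log\dim H_N$. The form of the condition is modelled on the rough curvature bounds of Bonciocat and Sturm \cite{BonStu}.

\begin{theorem}\label{thmric} We have $\Ric_\lambda\ge Kg$ on $M$ if and only if there is a sequence $\eps_N\to0$ with the following property. For all states $\rho_0,\rho_1$, at distance $D=W(\rho_0,\rho_1)$, and all $t\in[0,1]$, there is a state $\rho_t$ with
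\begin{gather*} W(\rho_0,\rho_t)\le tD+\eps_N,\qquad W(\rho_t,\rho_1)\le(1-t)D+\eps_N,\\
\Ent_N(\rho_t)\le(1-t)\Ent_N(\rho_0)+t\,\Ent_N(\rho_1)-\tfrac K2t(1-t)D^2+\eps_N.\end{gather*}
In this case one can take $\eps_N=C\sqrt\hbar$, with $C$ depending also on $K$.
\end{theorem}
\begin{proof} The Husimi measure of the state $1/\dim H_N$ is $\lambda_N=\Pi(x,x)\extd x/\dim H_N$. It has $P_{\lambda_N}=1/\dim H_N$, and $\lambda_N=(1+O(\hbar))\lambda$ by (\ref{berg}). Relative entropy decreases under the channels $\rho\mapsto\mu_\rho$ and $\mu\mapsto P_\mu$, which gives the Berezin--Lieb inequalities
\[ \Ent(\mu_\rho)\le\Ent_N(\rho)+C\hbar,\qquad\Ent_N(P_\mu)\le\Ent(\mu)+C\hbar.\]
If $\Ric_\lambda\ge Kg$, let $\mu_t$ be the classical geodesic from $\mu_{\rho_0}$ to $\mu_{\rho_1}$ and take $\rho_t=P_{\mu_t}$ for $0<t<1$. The three inequalities follow from (\ref{convex}) and Theorem~\ref{thmmain}.

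Conversely, let $\mu_0,\mu_1$ have finite entropy and take $\rho_i=P_{\mu_i}$. By Theorem~\ref{thmmain}, any limit point of the measures $\mu_{\rho_t}$ lies at the fraction $t$ of a geodesic from $\mu_0$ to $\mu_1$, and this geodesic is unique. The Berezin--Lieb inequalities and lower semicontinuity of $\Ent$ then give (\ref{convex}). \end{proof}

\section{Quantum geodesics on the fuzzy sphere}\label{secfuz}

Let $M$ be the unit sphere with $\omega$ half of the area form, and let the $f_j$ be $\pm\frac12$ times the coordinate functions, so that the $\xi_j$ generate the rotations. Then $g$ is the round metric and $H_N$ is the representation of spin $N/2$. For the appropriate sign, our $\del_j$ are the derivations of the reduced fuzzy sphere in \cite{BegMa:cur}, where
\[ [x_i,x_j]=2\imath\lambda_p\eps_{ijk}x_k,\qquad\del_ix_j=\eps_{ijk}x_k,\qquad[\del_i,\del_j]=\eps_{ijk}\del_k,\qquad\lambda_p={1\over N+1}\]
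and repeated indices are summed. The action is irreducible, so Theorem~\ref{thmHR} gives geodesics between any two states for every spin, and the results of Section~\ref{seclim} apply with $K=1$. The other constant quantum metrics are covered by taking linear combinations of the $f_j$.

We compare this with the autoparallel approach. For the round metric, the velocity equation and the auxiliary condition of \cite{BegMa:cur} are
\begin{equation}\label{BM} \dot X^i=-\tfrac12\{X^j,\del_jX^i\},\qquad\del_j[X^i,X^j]=\eps_{ijk}X^jX^k.\end{equation}
The gradient of $x_3$ has components $X^i=\del_ix_3=(-x_2,x_1,0)$. For $i=3$, the second equation then reads $0=2\imath\lambda_px_3$. So this field is not allowed as initial data at any spin, whereas Theorem~\ref{thmflow} applies to its classical flow up to any time for which that flow is minimising.

The first equation of (\ref{BM}), however, does have a variational meaning. Suppose that a self-adjoint $S_t$ obeys
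\[ \dot S+\tfrac12(\del_jS)(\del_jS)=0.\]
Then $X^i=\del_iS$ obeys $\dot X^i=-\frac12\{X^j,\del_jX^i+\eps_{ijk}X^k\}$, and the last term drops out by antisymmetry. Moreover, by the definition of $\cA^-$, every path has $\Tr\,\rho_1S_1-\Tr\,\rho_0S_0\le\frac12\int\cA^-\extd t$, with equality when $J_j=\frac12\{X^j,\rho\}$. Any path of states with these currents therefore minimises $\int\cA^-\extd t$ between its ends. Thus, for gradient fields, the velocity equation without its auxiliary condition describes geodesics of $W^-$.

\section{Concluding Remarks}\label{secrem}

We have shown that minimising the kinetic energy of amplitude flows gives a notion of quantum geodesic that exists between any two states and has the correct classical limit on every projective manifold, for every Riemannian metric. The quantum data consisted only of a first order calculus and a metric. The Levi-Civita connection then appeared in Theorem~\ref{thmflow} and the optimal lower bound on the Ricci tensor in Theorem~\ref{thmric}. We stress that at finite $N$ the geodesics of $W$ are not claimed to be autoparallel for any bimodule connection.

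Several questions remain. The entropy in Theorem~\ref{thmric} is convex along approximate geodesics, and we do not know if it is approximately convex along the exact ones. A stronger form of Theorem~\ref{thmflow}, with control of derivatives of the velocity, would be needed to treat geodesic deviation as a differential equation. The complex structure entered only through the estimates (\ref{berg})--(\ref{scal}), so one can expect an extension to quantisations of general symplectic manifolds. The $q$-sphere is a different matter, since its partial derivatives are twisted derivations and do not generate the unitary motions used in Section~\ref{secup}. Finally, the action is convex only for a positive metric, and timelike geodesics on a quantum spacetime would need a principle of maximal proper time in its place.

\end{document}
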